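\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}{Open problem}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\reach}{\mathrm{Reach}(N)}
\newcommand{\rel}{\mathrm{Rel}(N)}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Pres}{\mathrm{Pres}}
\newcommand{\steps}{\xrightarrow{*}}
\newcommand{\para}[1]{\medskip\noindent\emph{#1}\ }

\title[Semilinearity or Full Arithmetic]{Petri Net Reachability Graphs:\\ Semilinearity or Full Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for each individual Petri net, whether first-order logic with reachability and Presburger atoms is decidable on its reachability graph. Either the reachability relation is semilinear, or it defines multiplication from addition, and then model checking is as hard as true arithmetic. Hence no decidable extension of Presburger arithmetic expresses a single non-semilinear Petri net reachability relation. The proof rests on a structure theorem: every such relation has a three-dimensional section that is a weak multiplier. We also show that the dichotomy fails when Presburger atoms may refer to only one marking at a time.
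\end{abstract}

\maketitle

\section{Introduction}

\para{Decision problems for Petri nets.}
Whether one marking of a Petri net is reachable from another is decidable~\cite{Mayr} and Ackermann-complete~\cite{LS19,CO21,Ler21}. Questions that quantify over many markings can be much harder: Rabin and Hack proved that inclusion and equality of reachability sets are undecidable~\cite{Hack}. Their basic component is the \emph{weak multiplier}, a net that, given $k$ and $n$, can produce any number of tokens up to $kn$ and no more.

The standard way around such results is semilinearity. Once the reachability relation is given by a Presburger formula, every first-order question about it can be answered. This covers vector addition systems with states (VASS) of dimension two~\cite{LS04}, but not of dimension three~\cite{HP}. Semilinearity is decidable~\cite{Hauschildt,GRE}, and Leroux showed that it coincides with flatness, the condition under which loop acceleration terminates~\cite{Ler13}.

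\para{Our motivations.}
Darondeau, Demri, Meyer and Morvan~\cite{DDMM} set out to locate the decidability border for first-order properties of reachability graphs. They proved undecidability for a wide range of languages. They obtained decidability for existential one-step formulae on all nets, and for the whole logic on nets with an effectively semilinear reachability relation, and they reported no such result in between. Their lower bounds use nets designed for the purpose. These bounds do not tell us whether semilinearity is necessary for decidability.

There were reasons to think that it is not. Presburger arithmetic has decidable proper extensions, such as B\"uchi arithmetic~\cite{BHMV} and Semenov's arithmetic with $x\mapsto 2^x$~\cite{Semenov}. The latter defines the reachability set of the classical non-semilinear example of Hopcroft and Pansiot~\cite{HP}. One could therefore hope for a larger class of nets whose reachability relations are captured by a richer decidable logic. We show that there is no such class, and not even one such net.

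\para{Our contributions.}
Let $N$ be a Petri net with a semilinear set of initial markings, and let $\rel$ be its reachability relation restricted to reachable markings. This includes the two structures studied in~\cite{DDMM}, where the initial set is a single marking or the set of all markings. Our results are the following.
\begin{itemize}
\item[$\star$] \emph{Dichotomy.} Either $\rel$ is semilinear, or multiplication is first-order definable in $(\Nat,+,\rel)$ (Theorem~\ref{thm:dichotomy}). So first-order logic with reachability and Presburger atoms is decidable on $N$ in the first case, and equivalent to true arithmetic in the second (Corollary~\ref{cor:mc}).
\item[$\star$] \emph{Structure.} The weak multiplier is the only obstruction to semilinearity: if $\rel$ is not semilinear, a three-dimensional affine section of it weakly multiplies (Theorem~\ref{thm:multiplier}). In particular, $\rel$ is semilinear as soon as its planar sections are.
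\item[$\star$] \emph{Symbolic representations.} If $\rel$ is definable in any decidable expansion of Presburger arithmetic, for instance by a finite automaton reading numbers in some base, then it is semilinear (Corollary~\ref{cor:symbolic}).
\item[$\star$] \emph{Sharpness.} Our logic extends that of~\cite{DDMM} by atoms that compare markings, and some such extension is needed. We give a non-semilinear net on which the full logic of~\cite{DDMM} is decidable, even with Presburger predicates on single markings (Proposition~\ref{prop:conveyor}). When all markings are initial, adding the covering order restores the dichotomy (Corollary~\ref{cor:cover}).
\end{itemize}

\para{Related work.}
We use the well-quasi-order on runs of Jan\v{c}ar~\cite{Jancar} and Leroux~\cite{Ler12}, and Leroux's transformer relations, intraproductions and associated finite graphs~\cite{Ler12,Ler13}. The induction on dimension in Section~\ref{sec:sandwich} follows the pattern of~\cite{Ler13,GRE}. The closest structural result is that of Guttenberg, Raskin and Esparza~\cite{GRE}, who locate the non-semilinearity of a reachability \emph{set} at the boundary of certain cones. Their description applies to the Hopcroft--Pansiot set, so it cannot by itself yield undecidability. We exploit the fact that the reachability \emph{relation} lets us restart from intermediate markings. The new ingredients are the ratchets of Section~\ref{sec:ratchets}, the descent on their rank, and a lemma that scales runs by a fractional factor.

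On the logical side, dichotomies are known for automatic expansions of Presburger arithmetic~\cite{BBS}, and undecidability is known for many specific expansions, see e.g.~\cite{HS,BK,KNO}. Our coding of finite sets by nested intervals is in the spirit of~\cite{HT,HS}.

\para{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and recalls known tools. Section~\ref{sec:structure} extracts a weak multiplier from an arbitrary non-semilinear net. Section~\ref{sec:logic} derives the dichotomy and examines its limits.

\section{Preliminaries}\label{sec:prelim}

\subsection{Petri nets}
A \emph{Petri net} $N$ consists of a set $P$ of $d$ places, a finite set $T$ of transitions, maps $\mathit{pre},\mathit{post}:T\to\Nat^d$, and a semilinear set $S\subseteq\Nat^d$ of initial markings. The \emph{effect} of $t\in T$ is $\Delta(t)=\mathit{post}(t)-\mathit{pre}(t)$. If $x\geq\mathit{pre}(t)$, then $t$ can be fired from the marking $x$ and leads to $y=x+\Delta(t)$, written $x\to y$. A \emph{run} is a sequence $c_0t_1c_1\cdots t_nc_n$ of such steps, and $\steps$ is the reflexive transitive closure of $\to$ on $\Nat^d$. We put
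\[
\reach=\{x: x_0\steps x\text{ for some }x_0\in S\},\qquad
\rel=\{(x,y): x\in\reach,\ x\steps y\}.
\]
VASS are included, with one place for each control state. Adding a fixed vector of $\Nat^d$ to every marking of a run gives another run, which we call a \emph{shift} of it. For $I\subseteq P$, we write $\Nat^I$ for the set of markings that vanish outside $I$.

Let $\rho=c_0t_1\cdots t_nc_n$. We write $\rho\trianglelefteq\rho'$ if $\rho'=\rho_0t_1\rho_1\cdots t_n\rho_n$, where each $\rho_i$ is a run from $c_i+v_i$ to $c_i+v_{i+1}$, for some $v_0,\dots,v_{n+1}\in\Nat^d$. This is a well-quasi-order~\cite{Jancar,Ler12}. Indeed, it compares the first markings, the last markings and the words of pairs $(c_{i-1},t_i)$, so Dickson's and Higman's lemmas apply.

\subsection{Semilinear sets}\label{sec:semilinear}
A \emph{linear} set has the form $p_0+\Nat p_1+\dots+\Nat p_r\subseteq\Nat^n$. Its dimension is that of the span of the \emph{periods} $p_1,\dots,p_r$. A \emph{semilinear} set is a finite union of linear sets, and its dimension is the largest of theirs, with $\dim\emptyset=-1$. The semilinear sets are exactly those definable in $(\Nat,+)$~\cite{GS}.

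We use \emph{Gordan's lemma}: the points of a subgroup of $\mathbb Z^n$ that lie in a rational polyhedral cone form a finitely generated monoid. We also use three standard facts about a semilinear set $Y\subseteq\Nat^2$ and its \emph{fibres} $\{s:(b,s)\in Y\}$.
\begin{itemize}
\item[(S1)] An infinite fibre contains an infinite arithmetic progression.
\item[(S2)] If all fibres are finite, there is a constant $D$ with $s\leq D(b+1)$ on $Y$.
\item[(S3)] If $Y$ is the graph of an eventually nondecreasing function, this function has bounded increments. (For some $p$, it is eventually affine on each class modulo $p$.)
\end{itemize}

\begin{lemma}[\cite{Ler13}]\label{lem:dim}
If $K\subseteq\Nat^n$ is a finitely generated monoid and $e\in K$, then $X=K\setminus(e+K)$ is semilinear and $\dim X<\dim K$.
\end{lemma}
\begin{proof}
The sets $X+je$, $j\in\Nat$, are pairwise disjoint subsets of $K$. Let $r=\dim K$. If $X$ had dimension $r$, there would be an $\alpha>0$ such that each of these sets has at least $\alpha R^r$ points of norm at most $R$, for large $R$. But $K$ has only $O(R^r)$ such points.
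\end{proof}

The next result is needed only to make the dichotomy effective.

\begin{theorem}[\cite{Hauschildt}, {\cite[Theorem~1.1 and Section~6.1]{GRE}}]\label{thm:hauschildt}
Given a net with one initial marking and a semilinear set $X$, one can decide whether the reachable markings in $X$ form a semilinear set, and compute this set if they do.
\end{theorem}

\subsection{First-order languages}
Variables range over $\reach$. The logic $\FO(\steps,\Pres)$ has the atoms $x\steps y$ and $\psi(x_1,\dots,x_r)$, where $\psi$ is any Presburger formula in the $rd$ coordinates of $x_1,\dots,x_r$. It expresses equality, the step relation $\to$ and the set of initial markings, so it contains the logic of~\cite{DDMM}. We write $\Pres_1$ when Presburger atoms are restricted to $r=1$, and we then list the other predicates explicitly. The \emph{model-checking problem of $N$} for a logic asks whether a given sentence holds. The net is fixed. \emph{True arithmetic} is the first-order theory of $(\Nat,+,\times)$.

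\subsection{Transformer relations and control graphs}\label{sec:control}
The notions of this subsection, and Lemma~\ref{lem:buffer}, come from~\cite{Ler12,Ler13}. We prove what we need. The \emph{transformer relation} of a marking $c$ is
\[
\Tr_c=\{(x,y)\in\Nat^d\times\Nat^d: c+x\steps c+y\}.
\]
It is reflexive and transitive. It is also closed under addition, since two runs can be \emph{chained} after shifting them: $c+x+x'\steps c+y+x'\steps c+y+y'$.

Fix $\gamma=(\gamma^-,\gamma^+)\in\Tr_c$ and put $\eta=\gamma^+-\gamma^-$. A \emph{$\gamma$-run} is a run from $c+n\gamma^-$ to $c+n\gamma^+$ for some $n\geq1$. Let $I$ be the set of places that take unboundedly many values over all $\gamma$-runs. Then $\gamma^-,\gamma^+\in\Nat^I$. Write $\bar x$ for the restriction of a marking $x$ to $P\setminus I$.

The \emph{control graph} $G$ of $(c,\gamma)$ has a vertex $\bar x$ for each marking $x$ on a $\gamma$-run, and an edge $(\bar x,t,\bar y)$ with effect $\Delta(t)$ for each step of a $\gamma$-run. It is finite. Every $\gamma$-run projects onto a closed walk at $o=\bar c$, so $G$ is strongly connected. Let $Z$ be the rational cone, and $\Lambda$ the group, generated by the effects of the simple cycles of $G$. These effects vanish outside $I$. Chaining a $\gamma$-run with itself shows that $I$ and $G$ do not change when $\gamma$ is replaced by a positive multiple.

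Two observations will be used repeatedly. First, a walk of $G$ that starts at $\bar x$ can be fired from $x$ if $x$ has enough tokens on each place of $I$, and a number linear in the length of the walk is enough. Second, a nonnegative integer circulation on $G$ is a sum of simple cycles. If it is positive on all edges, it is the edge count of a closed walk at $o$, by Euler's theorem.

\begin{lemma}\label{lem:buffer}
After replacing $\gamma$ by a positive multiple, the following hold.
\begin{itemize}
\item[(G1)] Some marking $z$ with support exactly $I$ satisfies $(\gamma^-,z),(z,\gamma^+)\in\Tr_c$.
\item[(G2)] Some closed walk $\omega$ at $o$ uses every edge of $G$ and has effect $\eta$.
\end{itemize}
Both properties then hold for each further multiple $m\gamma$, with $mz$ and $\omega^m$.
\end{lemma}
\begin{proof}
Let $p\in I$. By Dickson's lemma there are markings $q$ and $q+e$ on $\gamma$-runs, say with multiplicities $n$ and $n'$, such that $e\geq0$ and $e(p)>0$. Combining halves of these runs gives
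\[
c+n'\gamma^-\steps q+e\steps c+n\gamma^++e,\qquad
c+n\gamma^-+e\steps q+e\steps c+n'\gamma^+.
\]
Shift the first run by $n\gamma^-$ and the second by $n\gamma^+$. With $z_p=n\gamma^-+n\gamma^++e$, the pairs $((n+n')\gamma^-,z_p)$ and $(z_p,(n+n')\gamma^+)$ lie in $\Tr_c$. Every $c+jz_p$ lies on a $\gamma$-run, so $z_p\in\Nat^I$. Summing over $p\in I$ gives (G1) for a multiple of $\gamma$. (If $I=\emptyset$, take $z=0$.) Chaining finitely many $\gamma$-runs that cover all edges gives (G2) for a multiple of $\gamma$. Take a common multiple.
\end{proof}

We call $z$ the \emph{buffer}. The next lemma says that the net cannot leave $G$ on a run whose total effect lies in $\Lambda$.

\begin{lemma}\label{lem:absorb}
Assume \textup{(G1)} and \textup{(G2)}, and let $x,y\in\Nat^I$ with $y-x\in\Lambda$.
\begin{enumerate}
\item There is an $m$ such that, for all $u,w\in\Nat^I$, $(x+u,y+w)\in\Tr_c$ implies $m\gamma+(u,w)\in\Tr_c$.
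\item Every run from $c+x$ to $c+y$ projects onto a closed walk of $G$ at $o$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $y-x$ is the effect of an integer circulation. Subtracting this circulation from $\omega^{m_1}$, for a large $m_1\geq1$, leaves a positive one. Hence some closed walk $\theta$ at $o$ has effect $m_1\eta-(y-x)$. Choose $m_2$ so that $m_2z\geq x$ and $\theta$ can be fired from $c+m_2z+y-x$. Put $m=m_1+m_2$. Given a run $\rho$ from $c+x+u$ to $c+y+w$, we obtain
\begin{align*}
c+m\gamma^-+u&\steps c+m_1\gamma^-+m_2z+u\\
&\xrightarrow{\rho} c+m_1\gamma^-+m_2z+(y-x)+w\\
&\xrightarrow{\theta} c+m_1\gamma^++m_2z+w\ \steps\ c+m\gamma^++w.
\end{align*}
This proves (1). For $u=w=0$ it is a $\gamma$-run that contains $\rho$ shifted by a vector of $\Nat^I$, which proves (2).
\end{proof}

\section{Structural Properties of Non-Semilinear Reachability Relations}\label{sec:structure}

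\subsection{A proof schema}\label{sec:schema}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:multiplier}
For every Petri net $N$, the following are equivalent.
\begin{enumerate}
\item $\rel$ is not semilinear.
\item There is an affine map $A:\Nat^3\to\Nat^{2d}$ such that
\[
g(k,n)=\max\{s: A(k,n,s)\in\rel\}
\]
exists for all $k,n$ and satisfies $g(k,n)\geq kn$. Moreover, for each $k$ there is a $B_k$ with $k\leq g(k,n+1)-g(k,n)\leq B_k$ for all large $n$.
\item $\rel\cap L$ is not semilinear, for some linear set $L$ with two periods.
\end{enumerate}
\end{theorem}

A variant of Hack's multiplier shows what we are looking for. The \emph{conveyor} has seven places, starts with a single token on $\mathsf i$, and has the transitions
\begin{equation}\label{eq:conveyor}
\begin{array}{lll}
\mathsf i\to\mathsf i+\mathsf e,\qquad & \mathsf p+\mathsf e\to\mathsf p+\mathsf l+\mathsf m,\qquad & \mathsf p\to\mathsf q+\mathsf n,\\
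\mathsf i\to\mathsf p, & \mathsf q+\mathsf l\to\mathsf q+\mathsf e, & \mathsf q\to\mathsf p+\mathsf n.
\end{array}
\end{equation}
It first creates a number of empty carriers on $\mathsf e$. It loads them in state $\mathsf p$ and unloads them in state $\mathsf q$. Place $\mathsf m$ counts loads and place $\mathsf n$ counts changes of state.

One load and one unload have total effect $\mathsf m$. These two loops sit at different states, however, and every change of state is recorded. So the effect $s\cdot\mathsf m$ can be realised up to an error $O(\sqrt s)$ in the initial and final markings, but not up to a bounded error. With $b$ carriers and $k$ round trips, the largest possible $s$ is $kb$.

We call such an effect a \emph{ratchet}. The proof has three parts. A net without ratchets is semilinear (Section~\ref{sec:sandwich}). One more batch of carriers always gives a large gain (Section~\ref{sec:scaling}). Finally, for a ratchet of minimal rank, fixing $k$ leaves only ratchets of smaller rank, hence none. The section for each fixed $k$ is then semilinear, which bounds the gain (Section~\ref{sec:minimal}).

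\subsection{Ratchets}\label{sec:ratchets}
Let $\gamma\in\Tr_c$, with $I,G,Z,\Lambda$ as in Section~\ref{sec:control}.

\begin{definition}
A pair $f=(u,w)\in\Nat^I\times\Nat^I$ is \emph{admissible} for $(c,\gamma)$ if $\delta=w-u$ belongs to $Z$. It is \emph{attained} if $m\gamma+\Nat\kappa f\subseteq\Tr_c$ for some integers $m\geq0$ and $\kappa\geq1$. The triple $(c,\gamma,f)$ is a \emph{ratchet} if $f$ is admissible, is not attained, and satisfies
\begin{equation}\label{eq:source}
c+su+j\gamma^-\in\reach\qquad\text{for all } s,j\in\Nat \text{ with } s\leq j^2.
\end{equation}
Its \emph{rank} is $\dim Z$. A set $L\subseteq\Nat^{2d}$ \emph{carries} the ratchet if every $\gamma$-run is a factor of a run whose pair of endpoints lies in $L$.
\end{definition}

Being admissible and being attained are unaffected when $f$ and $\gamma$ are replaced by positive multiples. So if $(c,\gamma,f)$ is a ratchet and $m\geq\kappa\geq1$, then $(c,m\gamma,\kappa f)$ is a ratchet of the same rank.

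Given a buffer $z$, we define
\begin{align*}
\alpha(k,b,s)&=(c+su+bz+k\gamma^-,\ c+sw+bz+k\gamma^+),\\
W_k&=\{(b,s)\in\Nat^2:\alpha(k,b,s)\in{\steps}\}.
\end{align*}
We call $(c,\gamma,f)$, together with $z$, \emph{normal} if (G1) and (G2) hold, $\delta\in\Lambda$, and $(b,s)\in W_k$ whenever $s\leq kb$.

\begin{lemma}\label{lem:normal}
Let $f$ be admissible for $(c,\gamma)$. There are $m\geq\kappa\geq1$ such that $(c,m\gamma,\kappa f)$ is normal for a suitable buffer. Moreover, $s\kappa f+2jm\gamma\in\Tr_c$ whenever $s\leq j^2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:buffer} we may assume (G1) and (G2). Choose $\kappa$ so that $\kappa\delta$ is the total effect of a finite list of simple cycles. Insert $r$ copies of each cycle of the list into $\omega$. The resulting closed walk has effect $\eta+r\kappa\delta$, and it can be fired with $D(r+1)$ tokens on each place of $I$, for a constant $D$. Take $m\geq\max(2D,\kappa)$. For $r\leq b$ we get
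\[
(r\kappa u+bmz+\gamma^-,\ r\kappa w+bmz+\gamma^+)\in\Tr_c,
\]
the case $b=0$ being just $\gamma\in\Tr_c$. Add $(m-1)\gamma$ to this pair, and rename $\kappa f$, $m\gamma$, $mz$ as $f$, $\gamma$, $z$. Now $(b,r)\in W_1$ for all $r\leq b$. Each of these runs returns the buffer $bz$, so $k$ of them can be performed in succession after shifting. This gives $(b,s)\in W_k$ for $s\leq kb$.

For the last claim, take $k=b=j$ and use (G1):
\[
c+su+2j\gamma^-\steps c+su+jz+j\gamma^-\steps c+sw+jz+j\gamma^+\steps c+sw+2j\gamma^+.\qedhere
\]
\end{proof}

\subsection{Nets without ratchets}\label{sec:sandwich}

\begin{proposition}\label{prop:sandwich}
If a semilinear set $L\subseteq\Nat^{2d}$ carries no ratchet, then there is a semilinear set $Y$ with $\rel\cap L\subseteq Y\subseteq{\steps}$.
\end{proposition}
\begin{proof}
We argue by induction on $\dim L$, the empty set being trivial. Since we may take finite unions, we can assume that $L$ is linear and consider only runs from one linear component $S_0$ of $S$. Write $S_0\times L=p_0+\Nat p_1+\dots+\Nat p_r$.

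\emph{Step 1: decomposition.} Consider the triples $(\rho,\rho',\nu)$ where $\rho$ is a run from some $x_0$ to some $x$, $\rho'$ is a run from $x$ to some $y$, and $\nu\in\Nat^r$ satisfies $(x_0,x,y)=p_0+\sum_j\nu_jp_j$. They are well-quasi-ordered componentwise, so each of them lies above one of finitely many. Fix one of the latter. Let $c_0,\dots,c_a$ be the markings of $\rho$ and $c_{a+1},\dots,c_n$ those of $\rho'$. Thus $c_a=c_{a+1}=x$ and $c_n=y$.

For a tuple $v=(v_0,\dots,v_{n+1},\mu)$, put $v[i]=(v_i,v_{i+1})$ and $\pi(v)=(v_{a+1},v_{n+1})$. Let $E$ be the set of nonnegative integer tuples that satisfy
\begin{equation}\label{eq:linear}
(v_0,v_{a+1},v_{n+1})=\textstyle\sum_j\mu_jp_j
\end{equation}
and $v[i]\in\Tr_{c_i}$ for $0\leq i\leq n$. Define $E'\supseteq E$ in the same way, but require $v[i]\in\Tr_{c_i}$ only for $i>a$. Both sets are monoids. For every triple above the fixed one, the second run has its endpoints in $(x,y)+\pi(E)$. So it suffices to cover $\rel\cap((x,y)+\pi(E))$ by a semilinear subset of $\steps$.

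Conversely, let $v\in E$. Choose any runs from $c_i+v_i$ to $c_i+v_{i+1}$ and link them by the transitions of $\rho$ and $\rho'$. The result starts in $S_0$, so
\begin{equation}\label{eq:reachable}
c_i+v_i\in\reach\qquad\text{for all }v\in E\text{ and }0\leq i\leq n.
\end{equation}
Its part with $i>a$ has the endpoints $(x,y)+\pi(v)\in L$. This part also exists when $v\in E'$, so $(x,y)+\pi(E')\subseteq{\steps}$.

\emph{Step 2: a finitely generated monoid containing $E$.} Let $H$ be the group generated by $E$. It is generated by finitely many elements of $E$; let $\gamma\in E$ be their sum. Then
\begin{equation}\label{eq:interior}
\text{for each }h\in H,\quad m\gamma+h\in E\ \text{ for all large }m.
\end{equation}
Every element of $H$ satisfies \eqref{eq:linear} and vanishes wherever $\gamma$ does. Let $Z_i$ be the cone of the control graph of $(c_i,\gamma[i])$, and put
\[
\bar E=\{v\in H: v\geq0\text{ and }v_{i+1}-v_i\in Z_i\text{ for }0\leq i\leq n\}.
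\]
By Gordan's lemma, $\bar E$ is a finitely generated monoid. If $f\in\bar E$, then $f[i]$ is admissible for $(c_i,\gamma[i])$ for each $i$.

We have $E\subseteq\bar E$. Indeed, let $v\in E$ and choose $m\geq1$ with $m\gamma-v\in E$. Chaining runs for $v[i]$ and $(m\gamma-v)[i]$ gives a $\gamma[i]$-run. Its first part projects onto a closed walk, whose effect is $v_{i+1}-v_i$.

\emph{Step 3: a translate of $\bar E$ lies in $E'$.} Let $f\in\bar E$. By Lemma~\ref{lem:normal}, for each $i$ there are $\kappa_i,m_i\geq1$ such that $s\kappa_if[i]+jm_i\gamma[i]\in\Tr_{c_i}$ whenever $s\leq j^2$. Put $\kappa=\prod_i\kappa_i$ and $m=\kappa\prod_im_i$. Then $s\kappa f+jm\gamma\in E$ whenever $s\leq j^2$. By \eqref{eq:reachable}, each triple $(c_i,m\gamma[i],\kappa f[i])$ satisfies \eqref{eq:source}.

Let $i>a$. Applying Step~1 to multiples of $\gamma$ shows that every $\gamma[i]$-run is a factor of a run with endpoints in $L$. As $L$ carries no ratchet, $f[i]$ is attained. Taking common constants for all $i>a$, we get $m'\gamma+\Nat\kappa'f\subseteq E'$ for some $m'$ and $\kappa'\geq1$. By \eqref{eq:interior}, some $m''$ satisfies $m''\gamma+jf\in E$ for all $0\leq j<\kappa'$. Hence $(m'+m'')\gamma+\Nat f\subseteq E'$. Summing over the generators $f$ of $\bar E$ gives an $M$ with $M\gamma+\bar E\subseteq E'$.

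\emph{Step 4: induction.} Put $K=\pi(\bar E)$ and $e=\pi(M\gamma)\in K$. By \eqref{eq:linear} and Step~2,
\[
(x,y)+\pi(E)\ \subseteq\ (x,y)+K\ \subseteq\ L.
\]
By Step~3, the linear set $(x,y)+e+K$ is contained in $\steps$. By Lemma~\ref{lem:dim}, the rest of $(x,y)+K$ is a semilinear subset of $L$ of smaller dimension. It carries no ratchet, so the induction hypothesis applies to it.
\end{proof}

\begin{corollary}\label{cor:exists}
If $\rel$ is not semilinear, then $N$ has a ratchet.
\end{corollary}
\begin{proof}
Suppose that there is none. If $X\subseteq\reach$ is semilinear and $L=X\times\Nat^d$, then Proposition~\ref{prop:sandwich} gives a semilinear $Y$ with $\rel\cap L=Y\cap L$. Taking $X=S$ and projecting shows that $\reach$ is semilinear. Taking $X=\reach$ then shows that $\rel$ is semilinear.
\end{proof}

\subsection{Scaling runs}\label{sec:scaling}
Chaining multiplies a run by an integer. We now multiply a run by $1+\varepsilon$, for a small $\varepsilon$, at the cost of a constant amount of buffer. It is essential that $k$ does not increase.

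\begin{lemma}\label{lem:scale}
Let $(c,\gamma,f)$ be normal. There is an integer $C\geq1$ with the following property. For all $k$ and all $(b,s)\in W_k$, there is an $s'\in\Nat$ such that $(b+C,s+s')\in W_k$ and
\[
\frac{s}{b+k+1}-C\ \leq\ s'\ \leq\ \frac{s}{b+k+1}.
\]
\end{lemma}
\begin{proof}
Below, $O(1)$ denotes a quantity bounded independently of $k$, $b$, $s$, $C$ and the run. Let $x_0,\dots,x_\ell$ be the markings of a run with endpoints $\alpha(k,b,s)$. Its effect $s\delta+k\eta$ lies in $\Lambda$, so by Lemma~\ref{lem:absorb} it projects onto a closed walk of $G$.

Let $\sigma_1,\dots,\sigma_p$ be the simple cycles of $G$, up to rotation. Read the walk from left to right, and erase each simple cycle as soon as it closes. Let $n_j(i)$ be the number of copies of $\sigma_j$ erased during the first $i$ steps, and put $n_j=n_j(\ell)$. At step $i$ at most one count $n_j(i)$ increases. It increases by one, and $\bar x_i$ then lies on $\sigma_j$. What is left after $i$ steps is a simple path, which is empty for $i=\ell$. Hence
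\begin{equation}\label{eq:erase}
x_i=x_0+\sum_jn_j(i)\Delta(\sigma_j)+O(1),\qquad \sum_jn_j\Delta(\sigma_j)=s\delta+k\eta.
\end{equation}

View the second equation as a homogeneous system in the unknowns $(n_1,\dots,n_p,s,k)$. Its nonnegative integer solutions form a monoid with finitely many generators $h_1,\dots,h_q$. Write our solution as $\sum_l\beta_lh_l$ with $\beta_l\in\Nat$. Put $\varepsilon=1/(b+k+1)$ and
\[
(n'_1,\dots,n'_p,s',0)=\sum\lfloor\varepsilon\beta_l\rfloor h_l,
\]
where the sum is over the generators with last coordinate $0$. The coefficients $\beta_l$ of the other generators add up to at most $k$, and $\varepsilon k\leq1$. Therefore
\[
\sum_jn'_j\Delta(\sigma_j)=s'\delta,\qquad 0\leq\varepsilon n_j-n'_j=O(1),\qquad 0\leq\varepsilon s-s'=O(1).
\]

Put $n'_j(i)=\min(n'_j,\lfloor\varepsilon n_j(i)\rfloor)$. Then $n'_j(0)=0$, $n'_j(\ell)=n'_j$, and $n'_j(i)=\varepsilon n_j(i)+O(1)$. This count increases by at most one at a time, and only when $n_j(i)$ does. Whenever it increases, insert a copy of $\sigma_j$ after step $i$. We obtain a closed walk with effect $(s+s')\delta+k\eta$.

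We claim that this walk can be fired from $x_0+s'u+Cz$ if $C$ is large. After step $i$ and the insertion following it, the current vector is $x_i+e_i$, where $e_i$ vanishes outside $I$. By \eqref{eq:erase},
\[
e_i=s'u+Cz+\sum_jn'_j(i)\Delta(\sigma_j)=s'u+Cz+\varepsilon(x_i-x_0)+O(1).
\]
Now $\varepsilon x_0=\varepsilon su+\varepsilon(c+bz+k\gamma^-)=s'u+O(1)$. Hence $e_i=Cz+\varepsilon x_i+O(1)$. As $x_i\geq0$, every coordinate of $e_i$ in $I$ is at least $C-O(1)$. For a large enough constant $C$, the original steps can thus be fired, and so can every inserted simple cycle. The new run has the endpoints $\alpha(k,b+C,s+s')$. Finally, take $C$ large enough that $\varepsilon s-s'\leq C$ as well.
\end{proof}

\subsection{Ratchets of minimal rank}\label{sec:minimal}
Put $L_k=\{\alpha(k,b,s):b,s\in\Nat\}$. This is a linear set.

\begin{lemma}\label{lem:rank}
Let $(c,\gamma,f)$ be a normal ratchet and $k\in\Nat$. Every ratchet carried by $L_k$ has rank smaller than $\dim Z$.
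\end{lemma}
\begin{proof}
We first show that $\delta$ is not in the relative interior of $Z$. Otherwise $\delta$ is a combination, with positive rational coefficients, of the effects of all simple cycles. Then some multiple $\kappa\delta$, $\kappa\geq1$, is the effect of a closed walk $\theta$ at $o$. Choose $m$ so that $\theta$ can be fired from $c+mz$. For every $n$, firing $\theta^n$ leads from $c+mz+n\kappa u$ to $c+mz+n\kappa w$. By (G1), $m\gamma+\Nat\kappa f\subseteq\Tr_c$, so $f$ is attained, a contradiction.

Consequently some linear form $\varphi$ is nonnegative on $Z$, vanishes at $\delta$, and does not vanish on all of $Z$. By Lemma~\ref{lem:absorb}, every run with endpoints in $L_k$ projects onto a closed walk of $G$. The value of $\varphi$ on its effect $s\delta+k\eta$ is the constant $k\varphi(\eta)$.

Let $(c',\gamma',f')$ be a ratchet carried by $L_k$, with associated objects $I'$, $G'$ and $Z'$. Every $\gamma'$-run is a factor of a run as above. Hence the places outside $I$ are bounded on $\gamma'$-runs, so $I'\subseteq I$. Restriction to $P\setminus I$ maps the edges of $G'$ to edges of $G$ with the same effect.

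Let $\sigma$ be a simple cycle of $G'$. Its image is a closed walk of $G$, so $\Delta(\sigma)\in Z$. For any $m$, chaining gives a $\gamma'$-run that uses each edge of $\sigma$ at least $m$ times. Extend it to a run with endpoints in $L_k$. Take the edge count of the corresponding closed walk of $G$ and subtract $m$ times the image of $\sigma$. What remains is a nonnegative circulation, whose effect lies in $Z$. Thus
\[
k\varphi(\eta)\geq m\,\varphi(\Delta(\sigma))\geq0\qquad\text{for all }m,
\]
and so $\varphi(\Delta(\sigma))=0$. We conclude that $Z'\subseteq Z\cap\ker\varphi$, which has smaller dimension than $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiplier}]
Clearly (3) implies (1). Assume (2). The set $\{(n,s):A(n,n,s)\in\rel\}$ has finite fibres, and their maxima are at least $n^2$. By (S2) it is not semilinear. So (3) holds with $L=\{A(n,n,s):n,s\in\Nat\}$.

Assume (1). By Corollary~\ref{cor:exists} there is a ratchet. Choose one of minimal rank, and make it normal by Lemma~\ref{lem:normal}. Fix $k$, and put
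\[
U_k=\{(b,s):\alpha(k,b,s)\in\rel\}.
\]
By (G1), $c+su+(b+k)\gamma^-\steps c+su+bz+k\gamma^-$. So \eqref{eq:source} gives
\begin{equation}\label{eq:cap}
(b,s)\in W_k\ \text{ and }\ s\leq(b+k)^2\quad\Longrightarrow\quad(b,s)\in U_k.
\end{equation}
In particular $(b,kb)\in U_k$ for all $b$.

By Lemma~\ref{lem:rank} and minimality, $L_k$ carries no ratchet. Apply Proposition~\ref{prop:sandwich} to $L_k$ and take the preimage under $\alpha(k,\cdot,\cdot)$. We get a semilinear set $Y_k$ with $U_k\subseteq Y_k\subseteq W_k$.

All fibres of $Y_k$ are finite. Otherwise, by (S1), there are $b$, $s_0$ and $\kappa\geq1$ such that $(b,s_0+n\kappa)\in W_k$ for all $n$. Apply Lemma~\ref{lem:absorb}(1) with $(x,y)=\alpha(k,b,s_0)-(c,c)$. It gives $m\gamma+\Nat\kappa f\subseteq\Tr_c$, although $f$ is not attained.

By (S2), there is a $D_k$ with $s\leq D_k(b+1)$ on $Y_k$. By \eqref{eq:cap}, the sets $U_k$ and $Y_k$ therefore have the same fibre at all large $b$. The other fibres of $U_k$ are finite, so $U_k$ is semilinear. The function
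\[
F_k(b)=\max\{s:(b,s)\in U_k\}
\]
is thus Presburger-definable, and $kb\leq F_k(b)\leq D_k(b+1)$. Shifting a run by $z$ shows that $(b+1,F_k(b))\in W_k$. By \eqref{eq:cap}, $F_k$ is eventually nondecreasing. By (S3), its increments are bounded.

Let $C$ be the constant of Lemma~\ref{lem:scale}, which does not depend on $k$. Apply that lemma to $s=F_k(b)$. Since $s+s'\leq2D_k(b+1)$, \eqref{eq:cap} gives $(b+C,s+s')\in U_k$ for large $b$. So for all large $b$,
\[
F_k(b+C)-F_k(b)\ \geq\ \frac{kb}{b+k+1}-C\ \geq\ \frac k2-C.
\]
Now put $A(k,n,s)=\alpha(2(k+C),Cn,s)$. Then $g(k,n)=F_{2(k+C)}(Cn)$ has all the properties in (2).
\end{proof}

\section{$\FO$ with Reachability and Presburger Predicates}\label{sec:logic}

\subsection{From weak multiplication to multiplication}
We have no formula for the function $g$ of Theorem~\ref{thm:multiplier}, and no control over its growth in $k$. The bounds on its increments will be enough. The idea is that the inverse of $g(k,\cdot)$ divides by a large number. Using it for widely spaced values of $k$, we can read many independent digits from a single integer.

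\begin{proposition}\label{prop:coding}
Let $g:\Nat^2\to\Nat$. Suppose that for each $k\geq1$ there is a $B_k$ with $k\leq g(k,n+1)-g(k,n)\leq B_k$ for all large $n$. Then multiplication is first-order definable in $(\Nat,+,g)$, by a formula that does not depend on $g$.
\end{proposition}
\begin{proof}
All indices $k,l,Q$ below are at least $1$.

\emph{Step 1: blocks.} Let $n_k$ be the least threshold from which the increments of $g(k,\cdot)$ are at least $k$. Put $h_k(n)=g(k,n_k+n)-g(k,n_k)$ and $k^*=h_k(k)\geq k^2$. Then $g_k=h_{(k^*)^*}$ satisfies $g_k(0)=0$, and its increments are bounded and at least $k^4$. The intervals $[g_k(n),g_k(n+1))$ partition $\Nat$. We call them the \emph{$k$-blocks}. If $x$ lies in the $k$-block of index $n$, put
\[
q_k(x)=n,\qquad r_k(x)=x-g_k(n).
\]
Let $B(k)\geq k^4$ be the largest length of an $l$-block with $l\leq k$, and let $J(k)=B(2B(k))$. The function $J$ is nondecreasing, and $J(k)\geq2B(k)^2>k$. All these functions are definable, with $k$ as an argument.

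\emph{Step 2: large sparse sets.} Say that $x$ \emph{marks} $k$ if $r_k(x)<k$. Let
\[
X(x)=\{k: x\text{ marks }k,\text{ and marks no }l\text{ with }k<l\leq J(k)\}.
\]
This set is finite, because $x$ marks every $l>x$. It is sparse: if $k<k'$ both belong to it, then $k'>J(k)$. We claim that for all $Q$ and $n$, some $X(x)$ has at least $n$ elements that are $\geq Q$.

First fix $2\leq l\leq l'$. Every sufficiently long interval contains a subinterval of length $l$ in which no point marks any $k\in[l,l']$. Indeed, the points marking $k$ come in runs of length $k$, whose starts are at least $k^4$ apart. Each run meets fewer than $2k$ intervals of length $l$. In an interval of length $R$, the number of excluded subintervals is therefore at most
\[
\sum_{k=l}^{l'}2k\Bigl(\frac R{k^4}+2\Bigr)\ \leq\ \frac R2+4l'^2.
\]
For large $R$ this is less than the number $R-l+1$ of subintervals.

Now choose $Q=k_1<l_1<k_2<\dots<l_n<k_{n+1}$ as follows. Put $l_j=2B(k_j)$. Take $k_{j+1}$ so large that each interval of length $k_{j+1}$ contains a subinterval of length $l_j$ in which no point marks any $k\in[l_j,J(l_j)]$.

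Start with any interval of length $k_{n+1}$, and shrink it for $j=n,\dots,1$. At stage $j$, first pass to a subinterval of length $l_j$ as just described. It contains a whole $k_j$-block, and we pass to the first $k_j$ points of that block. A point $x$ of the final interval marks each $k_j$, and it marks nothing in any $[l_j,J(l_j)]$. For each $j$, the largest $k<l_j$ marked by $x$ is then at least $k_j$ and belongs to $X(x)$. This proves the claim.

\emph{Step 3: all finite sets.} Consider the definable family
\[
E(Q,x,y)=\{r_Q(q_k(y)): k\in X(x),\ k\geq Q\}.
\]
We show that it contains every nonempty finite set $V\subseteq\Nat$. Choose $Q>\max V$. By Step~2, choose $x$ such that the elements $a_1<\dots<a_n$ of $X(x)$ that are $\geq Q$ number at least $|V|$. Write $V=\{s_1,\dots,s_n\}$, with repetitions if necessary.

Every $Q$-block contains a point at which $r_Q$ equals $s_j$. So any $B(Q)$ consecutive integers include such a point. An interval of length $J(a_j)\geq(B(Q)+1)B(a_j)$ contains $B(Q)$ consecutive whole $a_j$-blocks. One of them thus has an index $i$ with $r_Q(i)=s_j$. Moreover, every $a_{j+1}$-block has length at least $a_{j+1}>J(a_j)$. So we can choose such blocks for $j=n,\dots,1$, each inside the previous one. Any point $y$ of the last block satisfies $r_Q(q_{a_j}(y))=s_j$ for all $j$. Hence $E(Q,x,y)=V$.

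\emph{Step 4: multiplication.} The rest is classical. A number $a\geq1$ divides $b$ if and only if $b$ belongs to every set $E(Q,x,y)$ that contains $0$, and contains $s+a$ whenever it contains $s$ and $s+a\leq b$. Divisibility defines $a(a+1)=\operatorname{lcm}(a,a+1)$. Finally, $2ab=(a+b)(a+b+1)-a(a+1)-b(b+1)$.
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:dichotomy}
For every Petri net $N$, exactly one of the following holds.
\begin{enumerate}
\item $\rel$ is semilinear.
\item Multiplication is first-order definable in $(\Nat,+,\rel)$.
\end{enumerate}
Given $N$, one can decide which.
\end{theorem}
\begin{proof}
The cases exclude each other, since multiplication is not Presburger-definable. If (1) fails, the function $g$ of Theorem~\ref{thm:multiplier} is definable in $(\Nat,+,\rel)$, and Proposition~\ref{prop:coding} gives (2).

To decide (1), build a net with two copies of $P$ and some control places. It generates the same element of $S$ in both copies, then fires transitions of $N$ in both copies at once, and in a last phase fires them in the second copy only. The reachable markings of the last phase are, up to the control token, the elements of $\rel$. Apply Theorem~\ref{thm:hauschildt}.
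\end{proof}

\begin{corollary}\label{cor:mc}
The model-checking problem of $N$ for $\FO(\steps,\Pres)$ is decidable if $\rel$ is semilinear. Otherwise it is many-one equivalent to true arithmetic. In that case it is already undecidable for sentences with $\ell$ quantifier alternations, for a constant $\ell$ independent of $N$.
\end{corollary}
\begin{proof}
In the semilinear case, sentences translate into Presburger arithmetic, as in~\cite[Section~2.3]{DDMM}. In all cases they translate into true arithmetic, because $\rel$ is recursively enumerable.

Suppose that $\rel$ is not semilinear. Then $\reach$ is infinite, and it contains a line $x_0+\Nat v$ with $v\neq0$. This is clear if $S$ is infinite. Otherwise K\"onig's and Dickson's lemmas give a reachable $x_0$ with $x_0\steps x_0+v$. Represent the number $n$ by the marking $x_0+nv$. Presburger atoms then express addition, and they express that a given coordinate of a marking equals a represented number. Hence $(\Nat,+,\rel)$ is interpreted in our structure, and Theorem~\ref{thm:dichotomy} reduces true arithmetic to model checking.

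In the resulting translation, only the Presburger atoms and the lengths of quantifier blocks depend on $N$. Applying it to a fixed arithmetical definition of the halting set gives the constant $\ell$.
\end{proof}

\begin{corollary}\label{cor:symbolic}
If $\rel$ is definable in some expansion of $(\Nat,+)$ with a decidable first-order theory, then it is semilinear. In particular this is so if $\rel$ is definable in $(\Nat,+,x\mapsto2^x)$, or is recognised by a finite automaton reading tuples in some base $p\geq2$.
\end{corollary}
\begin{proof}
A decidable expansion cannot define multiplication. The theory of $(\Nat,+,x\mapsto2^x)$ is decidable~\cite{Semenov}. The relations recognisable in base $p$ are those definable in B\"uchi arithmetic of base $p$, which is decidable~\cite{BHMV}.
\end{proof}

When all markings are initial, the only comparison between markings that we need is the componentwise order $\leq$.

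\begin{corollary}\label{cor:cover}
Let $S=\Nat^d$. The model-checking problem of $N$ for $\FO(\steps,\leq,\Pres_1)$ is decidable if $\steps$ is semilinear, and many-one equivalent to true arithmetic otherwise.
\end{corollary}
\begin{proof}
For $d\leq2$ the relation $\steps$ is semilinear~\cite{LS04}. For $d\geq3$ we show that all Presburger atoms are definable. We have $x(p)=y(p)$ if and only if the same markings supported on $\{p\}$ lie below $x$ and below $y$. The unary atom $x(p)=x(q)$, applied to an auxiliary marking, copies a value from one place to another. The unary atom $x(p_1)+x(p_2)=x(p_3)$, for three distinct places, performs addition. Now apply Corollary~\ref{cor:mc}.
\end{proof}

\begin{openproblem}
Is the existential theory of $(\Nat,+,\rel)$, with negated atoms allowed, undecidable whenever $\rel$ is not semilinear?
\end{openproblem}

\subsection{Limits of the dichotomy}\label{sec:limits}
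Theorem~\ref{thm:dichotomy} fails for reachability sets. The non-semilinear set of Hopcroft and Pansiot~\cite{HP} is given by linear constraints and by inequalities that bound a linear term by a power of two. It is therefore definable in Semenov's decidable arithmetic.

The dichotomy also fails if markings cannot be compared. For this we use \emph{one-parameter Presburger arithmetic}, which allows multiplication by a single unquantified parameter $h$. For each sentence of this logic, the set of $h\in\Nat$ for which it holds is eventually periodic~\cite{BGW}. A threshold and a period can be computed, because it is decidable whether a sentence holds for all values of the parameter~\cite{BGW,MS}.

\begin{proposition}\label{prop:conveyor}
The conveyor \eqref{eq:conveyor} has a non-semilinear reachability set, but its model-checking problem for $\FO(\to,\steps,=,\Pres_1)$ is decidable.
\end{proposition}
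\begin{proof}
Let $C_h$ be the substructure of reachable markings with $h$ tokens in total on $\mathsf e$ and $\mathsf l$. It contains the \emph{root} $\mathsf i+h\,\mathsf e$. Each of its other markings is determined by the token counts $(n,l,m)$ on $\mathsf n,\mathsf l,\mathsf m$, the control token being on $\mathsf p$ exactly when $n$ is even.

While $n$ is even, $l$ and $m$ can only increase, by equal amounts. While $n$ is odd, $m$ is constant and $l$ can only decrease. This describes reachability between markings with the same $n$. For $n<n'$ and $0\leq l,l'\leq h$, we have $(n,l,m)\steps(n',l',m')$ if and only if
\[
\max(0,l'-l)\ \leq\ m'-m\ \leq\ h\nu-[n\text{ even}]\,l-[n'\text{ even}]\,(h-l').
\]
Here $\nu$ is the number of even integers in $[n,n']$, and a bracket is $1$ if its condition holds and $0$ otherwise. The lower bound is reached by changing $l$ in one phase only. The upper bound is reached by ending each even phase before the last phase at $l=h$, and each odd one at $l=0$. Moving the value of $l$ at one change of state by one unit towards this extreme increases $m'-m$ by one. So all intermediate values occur.

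The non-root markings of $C_h$ are those reachable from $(0,0,0)$. In particular $(2k,0,m)$ is reachable if and only if $m\leq hk$, so $\reach$ is not semilinear. The formulas also show that $C_h$, with all its predicates, is uniformly definable in one-parameter Presburger arithmetic.

Let $x\in C_h$ and $y\in C_{h'}$ with $h\neq h'$. Then $x\steps y$ if and only if $x$ is a root and $h<h'$. Also, $x\to y$ if and only if both are roots and $h'=h+1$. Let $\mathcal D$ be the disjoint union of the $C_h$, with a predicate for roots and with the preorder that compares the indices $h$. Every sentence about the conveyor translates into a sentence $\psi$ about $\mathcal D$ that uses finitely many predicates.

Let $r$ be the quantifier rank of $\psi$. There are finitely many types of rank $r$ in this signature, and each is described by a sentence. So the type of $C_h$ is eventually periodic in $h$, with a computable threshold $h_0$ and period $p$. For $h\geq h_0$, replace $C_h$ by a copy of $C_{h_0+((h-h_0)\bmod p)}$. Playing the Ehrenfeucht--Fra\"{\i}ss\'e game summand by summand shows that this preserves the truth of $\psi$. The new structure consists of copies of finitely many Presburger-definable structures, arranged periodically. It is thus effectively interpretable in $(\Nat,+)$, where $\psi$ can be decided.
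\end{proof}

The logic in this proposition expresses all predicates of~\cite{DDMM}. So for that logic, decidability does extend beyond semilinear nets. The conveyor multiplies by $h$, but a formula cannot relate computations with different values of $h$.

\begin{openproblem}
Characterise the nets whose model-checking problem for $\FO(\to,\steps,=)$ is decidable.
\end{openproblem}

\section{Concluding Remarks}
We have shown that, for first-order logic with reachability and Presburger atoms, semilinearity of the reachability relation is necessary as well as sufficient for decidability, net by net. Table~\ref{tab:summary} collects the results.

\begin{table}[h]
\centering
\small
\begin{tabular}{l|c|l}
Language & $\rel$ semilinear & $\rel$ not semilinear\\
\hline
$\FO(\steps,\Pres)$ & decidable & true arithmetic, for every net (Cor.~\ref{cor:mc})\\
$\FO(\steps,\leq,\Pres_1)$, $S=\Nat^d$ & decidable & true arithmetic, for every net (Cor.~\ref{cor:cover})\\
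$\FO(\to,\steps,=,\Pres_1)$ & decidable & decidable for some nets (Prop.~\ref{prop:conveyor})\\
Theory of $(\Nat,+,\reach)$ & decidable & decidable for some nets (\cite{HP,Semenov})\\
\end{tabular}
\medskip
\caption{Model checking a fixed net.}\label{tab:summary}
\end{table}

For verification, the consequence is that exact reachability relations of Petri nets cannot be represented in any decidable extension of Presburger arithmetic, except when Presburger arithmetic already suffices. To handle further nets, one has to approximate the relation, keep only the reachability set, or restrict the queries.

Besides the two open problems above, one can ask whether the dichotomy holds for VASS with nested zero tests, whose runs also carry a well-quasi-order with good pumping properties~\cite{Gut}. One can also ask for the complexity of detecting a ratchet when all markings are initial, since condition~\eqref{eq:source} is then vacuous.

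\end{document}
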